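\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Answering on Arrival: A Tight Prophet Inequality for Scheduling with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal prophet inequality for non-preemptive scheduling with commitment. Jobs with lengths in $[1,L]$, deadlines and values are drawn independently from known distributions. Each job arrives at its release time, and must at once be rejected or be given a start time. We show that the best competitive ratio against the offline optimum is $\Theta(\log\log\log L/\log\log L)$. The best previous guarantee was $\Omega(\log\log L/\log L)$, due to Chawla, Miller and Teng, and no barrier below $1/2$ was known.

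More generally, we find the optimal ratio, up to a constant factor, when a job may book up to $A$ times its length in advance, for every $A$. We also show that the loss is caused by the commitment. If each job shows up independently and the scheduler may postpone its answer, the optimal ratio is exactly $1/2$. The same argument improves the $0.316$-approximation of Xu, Ghuge and Perez-Salazar for sequential selection with expirations to $1/2$, which is the exact gap of their linear program.
\end{abstract}

\section{Introduction}

In a prophet inequality, independent random rewards are shown one at a time, and each must be taken or refused immediately. The benchmark is a prophet who knows all rewards in advance. An algorithm is $c$-competitive if it earns a $c$ fraction of the prophet's expected reward. When a single item is for sale, the optimal ratio is $1/2$~\cite{KS78,SC84}.

Many resources are rented rather than sold. A customer of a computing cluster or a charging station needs the resource for some length of time, anywhere between a release time and a deadline. She wants to hear immediately whether and when she will be served. Chawla et al.~\cite{CDH17} introduced a Bayesian model of this problem.

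Two extreme cases are well understood. If every job has to start at the moment it arrives, the ratio is still $1/2$~\cite{RST20,CO24}. If jobs may book arbitrarily far ahead, the ratio is $\Theta(\log\log L/\log L)$, where $L$ is the ratio between the longest and the shortest length~\cite{IW11,CMT19}.

The usual model of online scheduling lies between these cases: a job arrives at its release time, and it may be scheduled at any time that meets its deadline. The known hard instances do not apply here, because they rely on advance bookings. The $1/2$-competitive algorithms do not apply either, because a promise to a job that can wait is a reservation in the future. To our knowledge, the ratio in this model was only known to lie between $\Omega(\log\log L/\log L)$ and $1/2$. In particular, it was not known whether it is a constant. We settle this question.

\paragraph{Results: Commitment on Arrival.}
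We prove that the optimal ratio is
\[
\Theta\left(\frac{\log\log\log L}{\log\log L}\right).
\]
So no constant ratio is possible, but the loss is exponentially smaller than with advance bookings. The guarantee holds against the natural linear programming relaxation, and it extends to unrelated machines. The impossibility holds even if the scheduler may preempt jobs and choose their start times later, as long as it accepts or rejects each job on arrival.

Each arriving job draws a tentative slot from the distribution of the prophet's schedule. The prophet uses each point of time with probability at most $1$. Hence the only serious conflict is a long slot that contains many short slots reserved earlier. We handle it differently according to the \emph{delay} of a slot, which is the time from the job's arrival to the slot's start.

Slots with a short delay are kept in place. On a logarithmic scale, a slot whose delay is smaller than its length covers all scales between these two numbers. There are only about $\log L$ scales, and this is the source of the second logarithm (\Cref{sec:short}). Slots with a long delay can be moved earlier. We pack them into slots that the prophet uses for longer jobs, matching regions of time that have similar density. Those that cannot be moved fall into few groups, and there is little conflict within each group (\Cref{sec:general}).

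\paragraph{Extension: Advance Bookings.}
Our proof allows a job of length $\ell$ to arrive up to $A\ell$ time units before its release time. The optimal ratio is then $\Theta(\log C/C)$, where $C$ is of order $\log(2+\min\{A,L\})+\log\log L$. Thus a lead time of $\mathrm{polylog}(L)$ times the length costs only a constant factor, and for $A\geq L$ we recover the bound of~\cite{IW11,CMT19}.

\paragraph{Results: Postponed Answers.}
Suppose that each job shows up independently with a known probability, as in~\cite{CDH17}, and that the scheduler need not answer a job until it starts it. We show that the optimal ratio is then exactly $1/2$ (\Cref{sec:postpone}). The proof also allows random lengths and jobs that leave at random times. It therefore applies to sequential selection with expirations. For that problem, Xu, Ghuge and Perez-Salazar~\cite{XGP24} obtain almost a $\frac12(1-1/e)\approx 0.316$ fraction of a linear program, and show that more than $1-1/e$ is impossible. We show that the right constant is $1/2$.

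\subsection{Related Work}

The closest work is that of Chawla, Miller and Teng~\cite{CMT19}. They allow any arrival order and arbitrary values for intervals, and obtain the ratio $\Omega(\log\log L/\log L)$ with static bundle prices. This matches an impossibility result of Im and Wang~\cite{IW11}. Our split into heavy and light slots in \Cref{sec:short} adapts an idea of~\cite{CMT19}, and the coloring by height is in the spirit of Kierstead and Trotter~\cite{KT81}. Our hard instance starts from a tree of nested intervals, like those used for arbitrary arrival orders~\cite{IW11,CMT19}. Chawla et al.~\cite{CDH17} show that per-unit prices are $(1-\varepsilon)$-competitive when there are $\tilde\Omega(L^6/\varepsilon^3)$ machines.

Drawing tentative choices and then thinning them is the method of online contention resolution~\cite{FSZ21}. Cristi and Oren~\cite{CO24} apply it to a resource that is leased over time, using the fact that the prophet's probabilities across any point of time sum to at most $1$. We use the same fact. Their jobs start on arrival, so the conflict between a long slot and the short slots inside it does not occur.

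Without distributional information, weighted scheduling with deadlines has no constant ratio even if jobs may be aborted~\cite{CI98}. There are strong impossibility results for commitment on arrival~\cite{CEMSS20}, and positive results assume slack in the deadlines and allow a later commitment~\cite{AKL15,CEMSS20}.

For the offline problem, Bar-Noy, Guha, Naor and Schieber~\cite{BGNS01} round the linear program by a coloring argument, which we use in \Cref{lem:pools}. The algorithm of \Cref{sec:postpone} is a stochastic version of the local ratio algorithms of~\cite{BBFNS01,BD00}, and is related to the linear value functions of~\cite{RST20}.

\section{Model}

There is one machine and a finite set of jobs. Job $i$ has a type $\theta_i=(a,r,d,\ell,v)$, consisting of an arrival time, a release time, a deadline, a length and a value. Types are independent, and each has a known distribution with finite support. We assume that
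\[
1\leq\ell\leq L,\qquad a\leq r\leq a+A\ell,\qquad v\geq 0 .
\]
The main case is $A=0$, in which jobs arrive at their release times. A job of value $0$ represents a customer who does not show up.

Jobs arrive in order of $a$, with ties broken by index, and a job's type is revealed when it arrives. The algorithm must then reject the job or irrevocably assign it an interval $[s,s+\ell)\subseteq[r,d]$. Assigned intervals must be disjoint. We write $ALG$ for the total value of the accepted jobs, and $OPT$ for the largest value of a feasible schedule of the realized jobs. An algorithm is $c$-competitive if $\E(ALG)\geq c\cdot\E(OPT)$.

Logarithms are in base $2$. Throughout, we put
\[
C=4+\log\bigl(1+\min\{A,L\}\bigr)+\log\log(4L).
\]

\paragraph{Requests.}
Fix an optimal schedule for each profile of types. A \emph{request} is a triple $e=(i,\theta,s)$. Its \emph{mass} $x_e$ is the probability that job $i$ has type $\theta$ and the optimal schedule starts it at time $s$. We only consider the finitely many requests of positive mass.

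We write $a_e,r_e,\ell_e,v_e,s_e$ for the parameters of $e$. Its \emph{slot} is $I_e=[s_e,s_e+\ell_e)$ and its \emph{delay} is $\delta_e=s_e-a_e$. The mass of a set of requests is the sum of their masses. The \emph{load} of the set at time $t$ is the mass of its members whose slots contain $t$. We have $\E(OPT)=\sum_e x_ev_e$, and
\begin{equation}\label{eq:lp}
\sum_s x_{(i,\theta,s)}\leq\PP(\theta_i=\theta)\quad\text{for all }i,\theta,
\qquad\qquad
\sum_{e:\,t\in I_e}x_e\leq 1\quad\text{for all }t .
\end{equation}
These are the only properties of $x$ that we use. For integer data, one may therefore take $x$ from the time-indexed linear program. Given $x$, all our algorithms run in polynomial time.

\paragraph{Serving Requests.}
When job $i$ arrives with type $\theta$, it \emph{draws} at most one request, choosing $e=(i,\theta,s)$ with probability $x_e/\PP(\theta_i=\theta)$. So $e$ is drawn with probability $x_e$, and different jobs draw independently. We say that $e$ is \emph{served} if it is drawn and its job is accepted, not necessarily in the slot $I_e$.

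A set $F$ of requests is \emph{$k$-servable} if some online algorithm serves each $e\in F$ with probability at least $x_e/k$. If the set of all requests is $k$-servable, then there is a $1/k$-competitive algorithm. These parameters add: if $F_j$ is $k_j$-servable for each $j$, then $\bigcup_jF_j$ is $(\sum_jk_j)$-servable. To see this, run only the algorithm for $F_j$, where $j$ is chosen with probability proportional to $k_j$.

\paragraph{Intruders.}
A request $f$ is an \emph{intruder} of $e$ if $a_f\leq a_e$, $s_e<s_f$ and $s_f+\ell_f<s_e+\ell_e$. In this case
\begin{equation}\label{eq:intruder}
\ell_f<\ell_e\qquad\text{and}\qquad \delta_f\geq\delta_e+(s_f-s_e)>\delta_e .
\end{equation}
Intruders are the only obstacle to serving requests in their own slots.

\begin{lemma}\label{lem:own}
If for every $e\in F$ the intruders of $e$ in $F$ have mass at most $B$, then $F$ is $4(B+2)$-servable.
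\end{lemma}

\begin{proof}
Keep each drawn request $e\in F$ independently with probability $\frac{1}{2(B+2)}$. Assign a kept request its slot $I_e$ if this slot is free, and reject all other jobs.

A kept request $e$ fails only if another job keeps a request $f$ with $a_f\leq a_e$ and $I_f\cap I_e\neq\emptyset$. If such an $f$ is not an intruder, then $I_f$ contains $s_e$, or it contains all points of $I_e$ close to its right end. By \eqref{eq:lp}, the requests $f$ in question have total mass at most $B+2$. The other jobs are independent of the job of $e$, so by a union bound $e$ fails with conditional probability at most $1/2$.
\end{proof}

\section{Requests with a Short Delay}\label{sec:short}

In this section, we serve the requests whose delay is not much larger than their length.

\begin{theorem}\label{thm:short}
Let $\Lambda\geq 8$. The set of requests with $\delta_e<\Lambda\ell_e$ is $O(D/\log D)$-servable, where $D=\lceil\log(2\Lambda)\rceil+\log\log(2L)$.
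\end{theorem}

We first isolate the structure that we need. A set $F$ of requests has \emph{depth} $D$ if we can give each $e\in F$ an integer \emph{class} $c(e)$ such that the following hold for every $e\in F$.
\begin{itemize}
\item[(D1)] Every intruder $f\in F$ of $e$ satisfies $c(e)-D\leq c(f)\leq c(e)$.
\item[(D2)] For every integer $j\geq0$, there is a set of at most $2^{j+1}$ points that meets the slot of every intruder $f\in F$ of $e$ with $c(f)\geq c(e)-j$.
\end{itemize}
By (D2) with $j=0$, the intruders of $e$ in its own class have mass at most $2$.

\begin{lemma}\label{lem:depth}
A set $F$ of depth $D\geq4$ is $O(D/\log D)$-servable.
\end{lemma}

\begin{proof}
Let $g=\lfloor\frac12\log D\rfloor\geq1$ and $\beta=2^{-g}$. Let $\lambda_c(t)$ be the load at $t$ of the requests of class $c$ in $F$. Call $e\in F$ \emph{heavy} if $\lambda_{c(e)}(t)\geq\beta$ for all $t\in I_e$, and \emph{light} otherwise.

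\emph{Heavy requests.} Define the height of $e$ by
\[
h(e)=\min_{t\in I_e}\sum_{c>c(e)}\lambda_c(t)\in[0,1].
\]
Suppose that $e$ is heavy and $f$ is an intruder of $e$ with $c(f)<c(e)$. For every $t\in I_f\subseteq I_e$,
\[
\sum_{c>c(f)}\lambda_c(t)\geq\lambda_{c(e)}(t)+\sum_{c>c(e)}\lambda_c(t)\geq\beta+h(e).
\]
Hence $h(f)\geq h(e)+\beta$. Split the heavy requests into $2^g+1$ sets according to $\lfloor h(e)/\beta\rfloor$. Within each set, all intruders of $e$ have class $c(e)$. By \Cref{lem:own}, each set is $16$-servable.

\emph{Light requests.} Fix a class $c$ and a point $p$. We claim that the light requests of class $c$ whose slots contain $p$ have mass at most $2\beta$. For each of them, choose a point $t$ of its slot with $\lambda_c(t)<\beta$. Consider the requests whose chosen point is at most $p$, and let $z$ be the largest of their chosen points. All their slots contain $z$, so their mass is at most $\lambda_c(z)<\beta$. The remaining requests are handled symmetrically, which proves the claim.

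Split the light requests according to $\lfloor c(e)/g\rfloor$ modulo $\lceil D/g\rceil+1$. Let $f$ be an intruder of $e$ in the same set. By (D1), $\lfloor c(f)/g\rfloor=\lfloor c(e)/g\rfloor$, so $c(f)=c(e)-j$ with $0\leq j<g$. By (D2) and the claim, these intruders have mass at most
\[
2+\sum_{j=1}^{g-1}2^{j+1}\cdot2\beta\leq6 .
\]
By \Cref{lem:own}, each set is $32$-servable.

Altogether, $F$ is $k$-servable for $k=16(2^g+1)+32(\lceil D/g\rceil+1)=O(D/\log D)$.
\end{proof}

The simplest way to choose classes is by length.

\begin{lemma}\label{lem:length}
For any set of requests, the classes $c(e)=\lfloor\log\ell_e\rfloor$ satisfy (D2), and they satisfy (D1) with $D=\log L$.
\end{lemma}

\begin{proof}
Condition (D1) follows from \eqref{eq:intruder}. An intruder $f$ with $c(f)\geq c(e)-j$ has length at least $2^{c(e)-j}$, so its slot contains a multiple of $2^{c(e)-j}$. Since $\ell_e<2^{c(e)+1}$, the slot $I_e$ contains at most $2^{j+1}$ such multiples.
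\end{proof}

\begin{proof}[Proof of \Cref{thm:short}]
We split the requests into two sets of depth $D$ and apply \Cref{lem:depth}.

First consider the requests with $\ell_e/2<\delta_e<\Lambda\ell_e$, with the classes of \Cref{lem:length}. If $f$ is an intruder of $e$ in this set, then by \eqref{eq:intruder},
\[
\ell_f>\frac{\delta_f}{\Lambda}>\frac{\delta_e}{\Lambda}>\frac{\ell_e}{2\Lambda}.
\]
So $c(f)\geq c(e)-\lceil\log(2\Lambda)\rceil$, and this set has depth $D$.

Now consider the requests with $\delta_e\leq\ell_e/2$. Give each of them the interval of scales
\[
J_e=\bigl[\log\max\{\delta_e,1/2\},\ \log\ell_e\bigr).
\]
Its length $|J_e|$ lies between $1$ and $\log(2L)$. Let $c(e)=\lfloor\log|J_e|\rfloor$, so that $0\leq c(e)\leq\log\log(2L)$. If $f$ is an intruder of $e$ in this set, then $J_f\subseteq J_e$ by \eqref{eq:intruder}. This gives (D1).

For (D2), observe that $s_e+2^y\in I_f$ for every $y\in J_f$. Indeed, \eqref{eq:intruder} gives
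\[
s_f\leq s_e+\delta_f\leq s_e+2^y<s_e+\ell_f<s_f+\ell_f .
\]
If $c(f)\geq c(e)-j$, then $J_f$ contains a multiple $y$ of $2^{c(e)-j}$. The interval $J_e$ contains at most $2^{j+1}$ such multiples, and the corresponding points $s_e+2^y$ are as required.
\end{proof}

\section{General Requests}\label{sec:general}

We now prove our main result.

\begin{theorem}\label{thm:main}
There is an algorithm $ALG$ with $\E(ALG)\geq\Omega(\log C/C)\cdot\E(OPT)$. In particular, if jobs arrive at their release times, there is an $\Omega(\log\log\log L/\log\log L)$-competitive algorithm.
\end{theorem}

We first show how to serve requests outside their own slots. We then prove the theorem, and finish with a matching upper bound on the competitive ratio.

\subsection{Pools}

A \emph{pool} of size $w$ is a finitely supported probability distribution over half-open intervals of length $w$. Its load at $t$ is the probability that its interval contains $t$.

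\begin{lemma}\label{lem:pools}
Let $K\geq1$. Suppose that we have finitely many pools, and that each $e\in F$ chooses one of them according to a fixed distribution, such that:
\begin{itemize}
\item[(P1)] the total load of the pools is at most $3$ at every time;
\item[(P2)] if $e$ can choose a pool of size $w$, then $\ell_e\leq w/2$, and all intervals of that pool lie in $[r_e,s_e]$;
\item[(P3)] every pool of size $w$ satisfies $\sum_{e\in F}x_e\ell_e\cdot\PP(e\text{ chooses the pool})\leq2Kw$.
\end{itemize}
Then $F$ is $64K$-servable.
\end{lemma}

\begin{proof}
Before any job arrives, we reserve disjoint intervals, at most one for each pool, using the coloring argument of~\cite{BGNS01}. List all pairs consisting of a pool and an interval in its support, in order of left endpoint. Give a pair of probability $\pi$ a subset of $[0,4)$ of measure $\pi$. Choose this subset disjoint from the subsets of all earlier pairs that have the same pool or an overlapping interval.

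This is always possible. Earlier pairs with the same pool use measure at most $1-\pi$. Earlier overlapping intervals contain the current left endpoint, so by (P1) they use measure at most $3-\pi$. Now pick a uniform point of $[0,4)$ and reserve the intervals of the pairs whose subsets contain it. The reserved intervals are disjoint, and each pool gets one with probability $1/4$.

Online, keep each drawn request $e\in F$ independently with probability $1/(8K)$, and let it choose a pool. If the pool has a reserved interval with enough room left, place the job there, directly after the jobs already placed. Reject all other jobs. By (P2), every placed job starts after its release time and ends by time $s_e$, so it meets its deadline.

Condition on $e$ being kept and choosing a given pool of size $w$, and on the reservations. By (P3), the other jobs bring to this pool an expected total length of at most $w/4$. By Markov's inequality, they bring at most $w/2$ with probability at least $1/2$, and then $e$ fits. So $e$ is served with probability at least $x_e\cdot\frac1{8K}\cdot\frac14\cdot\frac12$.
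\end{proof}

\subsection{Proof of \Cref{thm:main}}

If $A>L$, then $\log L\leq C$, and the theorem follows from \Cref{lem:depth,lem:length}. So assume that $A\leq L$. Let $n=\lfloor\log L\rfloor+1$, let $P$ be the smallest power of two with $P\geq4n$, and put
\[
K=\lceil\sqrt C\,\rceil\geq2,\qquad \Lambda=2P^2+A .
\]
Note that $\log P\leq C$ and $\log\Lambda=O(C)$. By \Cref{thm:short}, the requests with $\delta_e<\Lambda\ell_e$ are $O(C/\log C)$-servable. Call the other requests \emph{loose}. In the rest of this subsection, all requests are loose.

We have $s_f-r_f\geq\delta_f-A\ell_f$ for every $f$. Together with \eqref{eq:intruder}, this shows that
\begin{equation}\label{eq:room}
s_f-r_f\geq2P^2\ell_e\qquad\text{if $f=e$ or $f$ is an intruder of $e$.}
\end{equation}

\paragraph{Blocks.}
The \emph{scale} of $e$ is $\lfloor\log\ell_e\rfloor\in\{0,\dots,n-1\}$. A \emph{block} of scale $\sigma$ is an interval $[kP2^\sigma,(k+1)P2^\sigma)$ with $k\in\mathbb{Z}$. Any two blocks are nested or disjoint. The \emph{home} $Q_e$ of $e$ is the block of the same scale as $e$ that contains $s_e$. We call $e$ \emph{interior} if $I_e\subseteq Q_e$.

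Let $m(Q)$ be the mass of the interior requests with home $Q$. If $Q$ has scale $\sigma$, these requests have length at least $2^\sigma=|Q|/P$. So \eqref{eq:lp} gives $m(Q)\leq P$. A block is \emph{dense} if $m(Q)\geq1$. The \emph{level} of a dense block is $u=\lfloor\log_Km(Q)\rfloor$, so that
\[
K^u\leq m(Q)<K^{u+1}.
\]
Its \emph{kind} is the pair consisting of its level and the parity of its scale. There are at most $2(\log_KP+1)$ kinds. The \emph{parent} $Q^+$ of a dense block $Q$ is the smallest dense block of the same kind that strictly contains $Q$, if there is one.

We divide the requests into three groups.
\begin{itemize}
\item A request is \emph{stray} if it is not interior, or if its home is not dense.
\item A request $e$ that is not stray is \emph{movable} if $Q_e$ has a parent and $s_e-r_e\geq2P\,|Q_e^+|$.
\item All other requests are \emph{anchored}.
\end{itemize}

\begin{lemma}\label{lem:anchored}
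The anchored requests whose homes have a given kind form a $12$-servable set.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be in this set, with $f$ an intruder of $e$. Suppose that $f$ has a smaller scale than $e$. Since $s_f\in I_e\subseteq Q_e$, the block $Q_f$ is strictly contained in $Q_e$. The two blocks have the same kind, so $Q_f$ has a parent and $Q_f^+\subseteq Q_e$. By \eqref{eq:room},
\[
s_f-r_f\geq2P^2\ell_e\geq2P\,|Q_e|\geq2P\,|Q_f^+| .
\]
So $f$ is movable, a contradiction.

Hence $f$ has the same scale as $e$. Then $\ell_f>\ell_e/2$, and $I_f$ contains the midpoint of $I_e$. The intruders of $e$ in the set therefore have mass at most $1$, and \Cref{lem:own} applies.
\end{proof}

\begin{lemma}\label{lem:moved}
The stray and movable requests together form a $64K$-servable set.
\end{lemma}

\begin{proof}
We construct pools that satisfy the conditions of \Cref{lem:pools}.

\emph{Pools for stray requests.} Let $Q$ be a block of scale $\sigma$ that is the home of some stray request. The requests with home $Q$ that are not interior all contain the right endpoint of $Q$, so their mass is at most $1$. Hence the stray requests with home $Q$ have mass at most $2$.

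Send them all to one pool of size $w=2^{\sigma+2}$. Its interval is uniform among the $P/4$ intervals of length $w$ that partition the block of scale $\sigma$ immediately before $Q$. Each of these requests has $\ell_e\leq w/2$, which also gives (P3). The intervals lie in $[s_e-2|Q|,s_e]$ and $2|Q|\leq2P\ell_e$, so (P2) follows from \eqref{eq:room}. These pools have load at most $4/P$ for each scale, and at most $4n/P\leq1$ in total.

\emph{Pools for movable requests.} Let $Q$ be a dense block of scale $\sigma$ and level $u$, and put $w=2^\sigma=|Q|/P$. Its \emph{clients} are the movable requests $e$ with $Q_e^+=Q$. A client has scale at most $\sigma-2$, because a block and its parent have scales of equal parity. So $\ell_e\leq w/2$.

The blocks $R$ with $R^+=Q$ are pairwise disjoint, because if one were strictly inside another, it would have a smaller parent. Each such $R$ has $m(R)<K^{u+1}$, and the requests with home $R$ have length less than $2|R|/P$. Therefore
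\begin{equation}\label{eq:volume}
\sum_{e\text{ client of }Q}x_e\ell_e\leq\sum_{R:\,R^+=Q}K^{u+1}\cdot\frac{2|R|}{P}\leq2K^{u+1}w .
\end{equation}
We create $K^u$ identical pools of size $w$ for $Q$, and each client chooses one of them uniformly. Then \eqref{eq:volume} gives (P3).

It remains to specify their distribution. Partition the time line into \emph{regions} of scale $\sigma$, which are the intervals $[kP|Q|,(k+1)P|Q|)$ with $k\in\mathbb{Z}$. There are two cases.
\begin{enumerate}
\item The region containing $Q$ contains an earlier dense block of scale $\sigma$ and level $u$. Let $Q'$ be the latest such block. Each pool picks an interior request $f$ with home $Q'$, with probability $x_f/m(Q')$, and uses the interval $[s_f,s_f+w)\subseteq I_f$.
\item There is no such block. Each pool is uniform among the $P^2$ intervals of length $w$ that partition the region immediately before the one containing $Q$.
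\end{enumerate}
In both cases the intervals lie to the left of $Q$, and inside the region of $Q$ or the preceding region. For a client $e$ we have $s_e\in Q$, so they lie in $[s_e-2P|Q|,s_e]$. This interval is contained in $[r_e,s_e]$ because $e$ is movable, which proves (P2).

In the first case, $K^u\leq m(Q')$. So the pools of $Q$ together have load at most that of the interior requests with home $Q'$. Each block is used as $Q'$ at most once. By \eqref{eq:lp}, all pools of the first case have total load at most $1$.

The second case occurs at most once for each scale, region and level. For a fixed scale, these pools have total load at most
\[
\frac{1}{P^2}\sum_{u:\,K^u\leq P}K^u\leq\frac2P .
\]
Over all scales this is at most $2n/P\leq1$. Adding the three bounds on the load gives (P1).
\end{proof}

By \Cref{lem:anchored,lem:moved}, the loose requests are $k$-servable for
\[
k=64K+24(\log_KP+1)=O\Bigl(\sqrt C+\frac{C}{\log C}\Bigr)=O\Bigl(\frac{C}{\log C}\Bigr).
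\]
So the set of all requests is $O(C/\log C)$-servable, and \Cref{thm:main} follows.\qed

\paragraph{Unrelated Machines.}
The same guarantee holds with any number of machines, where a job's length and value may depend on the machine and satisfy our assumptions on each of them. A request then also names the machine that the prophet uses. The requests for one machine satisfy \eqref{eq:lp}, and each job draws at most one request in total. So we can run the algorithm separately on each machine.

\subsection{Upper Bound}

The next theorem shows that \Cref{thm:main} is tight up to a constant factor.

\begin{theorem}\label{thm:hard}
For all $L\geq1$ and $A\geq0$, there is an instance on which every online algorithm satisfies $\E(ALG)\leq O(\log C/C)\cdot\E(OPT)$. This holds even for algorithms that may preempt jobs and decide later when to run them, provided that they accept or reject each job on arrival and complete every accepted job.
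\end{theorem}

We start with a selection problem on a tree.

\begin{example}[Antichains in a tree]\label{ex:tree}
Let $h\geq2$ be an integer, and put $b=h^3$ and $p=1/h$. Take the complete $b$-ary tree with levels $0,\dots,h-1$, where the root has level $0$. Each node is independently \emph{active} with probability $p$. An active node at level $j$ has value $hb^{-j}$, and an inactive node has value $0$. Nodes arrive level by level, starting from the leaves. No selected node may be an ancestor of another.

The prophet can select every active node that has no active ancestor. Level $j$ then contributes $(1-p)^j\geq1/e$ in expectation, so $\E(OPT)\geq h/e$.

Fix an online algorithm. Call a node \emph{clean} if none of its proper descendants is selected. Only clean nodes can be selected, and whether a node is clean is determined before its level begins. Let $u_j$ be the expected fraction of clean nodes at level $j$.

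Consider a node $z$ at level $j-1$. Let $N$ be the number of its clean children, and let $Y$ be the number of those that are active. Given $N$, the variable $Y$ is binomial with parameters $N$ and $p$. Hence $\E|Y-pN|\leq\sqrt{pb}=h$. If $z$ is clean, then $N=b$ and no child of $z$ is selected. So the number of selected active children of $z$ is at most
\[
Y\cdot\one_{\{z\text{ is not clean}\}}\leq pN-pb\cdot\one_{\{z\text{ is clean}\}}+|Y-pN| .
\]
Sum over the $b^{j-1}$ choices of $z$ and multiply by $hb^{-j}$. This shows that level $j\geq1$ contributes at most $u_j-u_{j-1}+1/h$ in expectation. The root contributes at most $u_0$. Therefore $\E(ALG)\leq u_{h-1}+1=2$, and the competitive ratio is at most $2e/h$.
\end{example}

\begin{proof}[Proof of \Cref{thm:hard}]
We may assume that $C$ is large. Number the $M=b^{h-1}$ leaves of \Cref{ex:tree} from left to right, so that each node covers a set of leaves $\{y+1,\dots,z\}$. We turn each node into a job with the same random value. The jobs get distinct arrival times in $[0,1]$, in the order of the example. We give two ways to choose the remaining parameters. In both, a set of jobs can be completed if and only if it is an antichain.

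\emph{No advance bookings.} Release each job on arrival, and give it length $3^z-3^y$ and deadline $3^z$. For an antichain, the intervals $[3^y,3^z)$ form a feasible schedule. Now suppose that a node covering $\{y'+1,\dots,z'\}$ is a descendant of one covering $\{y+1,\dots,z\}$. Both jobs must run within $[0,3^z]$. Their total length is at least
\[
3^z-3^y+2\cdot3^{y'}>3^z ,
\]
so they cannot both be completed, even with preemption. All lengths lie in $[1,3^M]$. This instance is allowed whenever $\log M\leq\log\log L-1$.

\emph{Advance bookings.} Give each job release time $y+1$, deadline $z+1$ and length $z-y$. Then two jobs conflict exactly when one node is an ancestor of the other. This instance is allowed whenever $M\leq\min\{A,L\}$.

For large $C$, at least one of $\log\log L-1$ and $\log\min\{A,L\}$ is at least $C/3$. Since $\log M\leq3h\log h$, one of the two instances is allowed for some $h=\Omega(C/\log C)$.
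\end{proof}

\section{Postponed Answers}\label{sec:postpone}

In the hard instances above, each job has fixed parameters and shows up independently. We now show that such instances lose only a factor of $2$ if jobs can wait for an answer. We prove this in a more general model.

Time is $1,\dots,T$. Job $j$ has a value $v_j$, a random integer length $S_j\geq1$, and a random set of times at which it is \emph{available} to be started. All these random objects are independent. Let $q_j(t)$ be the probability that $j$ is available at time $t$. When the machine is idle, the scheduler may start an available job that has not been started before, and it earns the job's value. Consider the linear program
\begin{align*}
LP=\max\quad&\sum_{j,t}v_jq_j(t)\,y_{jt}\\
\text{s.t.}\quad&\sum_ty_{jt}\leq1&&\text{for all }j,\\
&\sum_j\sum_{\tau\leq t}q_j(\tau)\,\PP(S_j>t-\tau)\,y_{j\tau}\leq1&&\text{for all }t,\\
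&y\geq0 .
\end{align*}

\begin{theorem}\label{thm:postpone}
There is a deterministic online algorithm, running in time polynomial in $T$ and the number of jobs, with $\E(ALG)\geq\frac12LP$.
\end{theorem}

We have two applications in mind. In the first, lengths are deterministic, and job $j$ either shows up and is available at all its feasible start times, or never shows up. Let $y_{jt}$ be the probability that the prophet starts $j$ at time $t$, given that $j$ shows up. This is a feasible solution of value $\E(OPT)$, so the algorithm is $1/2$-competitive.

The second is sequential selection with expirations, where each job is available from time $1$ until a random expiration time. After the substitution $x_{jt}=q_j(t)y_{jt}$, our program is that of Xu, Ghuge and Perez-Salazar~\cite{XGP24}. They prove that its value is at least the expected value of every online policy. So the algorithm is a $1/2$-approximation to the optimal policy.

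\paragraph{Algorithm.}
An \emph{option} is a pair $e=(j,t)$, and we write $q_e=q_j(t)$ and $v_e=v_j$. Order the options by time, breaking ties arbitrarily. For an option $e=(j,t)$ and a later option $f=(j',t')$, let $\kappa(e,f)=\PP(S_j>t'-t)$. Going backwards through the options, define
\[
\pi_e=\max\Bigl\{0,\ q_ev_e-\sum_{\substack{f>e\\\text{same job}}}\pi_f-q_e\sum_{\substack{f>e\\\text{other job}}}\kappa(e,f)\,\pi_f\Bigr\}.
\]
The algorithm scans the options in order. It \emph{tries} $e=(j,t)$ if $\pi_e>0$, the machine is idle at time $t$, and no option of $j$ has been tried before. When it tries $e$, it starts $j$ if $j$ is available. It never looks at the availability of a job at any other moment.

\begin{proof}[Proof of \Cref{thm:postpone}]
For the analysis, reveal a job's length when the job starts. Call an option \emph{open} if it has not been scanned, its job has not been tried, and its time is not occupied by a job already started. Let $\Phi$ be the sum of $\pi_f$ over the open options.

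Scanning an option without trying it leaves $\Phi$ unchanged. When $e=(j,t)$ is tried, the availability and the length of $j$ are independent of the history. The expected reward of this step is $q_ev_e$, and the expected decrease of $\Phi$ is at most
\[
\pi_e+\sum_{\substack{f>e\\\text{same job}}}\pi_f+q_e\sum_{\substack{f>e\\\text{other job}}}\kappa(e,f)\,\pi_f=q_ev_e .
\]
Since $\Phi$ starts at $\sum_f\pi_f$ and ends at $0$, we get $\E(ALG)\geq\sum_f\pi_f$.

On the other hand, every option $e$ satisfies
\[
q_ev_e\leq\sum_{\substack{f\geq e\\\text{same job}}}\pi_f+q_e\sum_{f>e}\kappa(e,f)\,\pi_f .
\]
Multiply by $y_e$ for a feasible $y$, and sum over $e$. On the right, the first sum gives each $\pi_f$ a coefficient of at most $1$, by the constraint for the job of $f$. The second sum also gives it a coefficient of at most $1$, by the constraint for the time of $f$. Hence $LP\leq2\sum_f\pi_f$.
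\end{proof}

The factor $1/2$ is tight in both applications.

\begin{example}[Tightness against the prophet]
The first job has length $2$ and value $1$, always shows up, and must start at time $1$. The second has length $1$ and value $1/\varepsilon$, shows up at time $2$ with probability $\varepsilon$, and must start at once. Every online algorithm earns at most $1$ in expectation, and the prophet earns $2-\varepsilon$.
\end{example}

\begin{example}[Tightness against the linear program]
We adapt an example of Ma~\cite{Ma18} for stochastic knapsack. There are two jobs of value $1$. The first is available only at time $1$. Its length is $1$ with probability $1/k$, and $k+1$ otherwise. The second has length $1$ and is available at times $1,\dots,k+1$. Setting $y_{11}=1$ and $y_{2t}=1/k$ for $t=2,\dots,k+1$ shows that $LP\geq2$. Every policy earns at most $1+1/k$.
\end{example}

\section{Discussion}

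We have determined, up to a constant factor, what it costs to answer jobs on arrival, for every amount of advance booking. The loss is doubly logarithmic when jobs arrive at their release times, and it becomes a factor of $2$ for independent show-ups when answers can be postponed. Several questions remain.
\begin{itemize}
\item Prices: Our algorithms ignore incentives, whereas the guarantee of~\cite{CMT19} is achieved by static anonymous bundle prices. Can such prices achieve the ratio of \Cref{thm:main} on a single machine?
\item Slack: In our hard instance, most long jobs have very little room between their length and their deadline. Is a constant ratio possible if $A=0$ and every job satisfies $d-r\geq2\ell$?
\item Preemption: \Cref{thm:hard} allows the algorithm to preempt, but \Cref{thm:main} competes with a prophet who does not. What is the optimal ratio when both may preempt?
\end{itemize}

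\end{document}
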